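\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\BR}{\mathbf R}
\newcommand{\gen}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Subset sums in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group. We prove three sharp results on subsets of $G$ whose subset sums avoid zero or fail to cover $G$.

(1) We determine the maximum size of a zero-sum-free set in every sufficiently large group of rank two.

(2) In any $G$, once $O(|G|^{1/3})$ elements are deleted, a single character explains why a set is zero-sum-free or incomplete. The exponent $1/3$ is optimal.

(3) For $G=\BZ_p$, we prove the two conjectured error terms $O(p^{1/2})$ in the theorems of Deshouillers and Deshouillers--Freiman, in the full range.
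\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of an abelian group $G$, write $\sigma(A)$ for the sum of its elements, and put
$$S_A=\{\sigma(B):\emptyset\ne B\subset A\},\qquad \Sigma(A)=S_A\cup\{0\}.$$
The set $A$ is \emph{zero-sum-free} if $0\notin S_A$, and \emph{incomplete} if $S_A\neq G$. This paper concerns two questions about finite groups $G$.

\begin{question}
What is the maximum size $z(G)$ of a zero-sum-free subset of $G$?
\end{question}

\begin{question}
What do zero-sum-free sets and incomplete sets look like?
\end{question}

The number $z(G)+1$ is known as the Olson constant of $G$. Implied constants are absolute, and $o(\cdot)$ refers to $|G|\to\infty$. A \emph{character} is a homomorphism $\chi:G\to\BR/\BZ$. For $\theta\in\BR/\BZ$, we denote by $[\theta]$ its representative in $(0,1]$ and by $\|\theta\|$ its distance to $0$. For $x\in\BZ_p$, the norm $\|x\|$ is the least absolute value of an integer representing $x$.

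\subsection{The maximum size of a zero-sum-free set}

The first question goes back to Erd\H os and Heilbronn \cite{EH}. Szemer\'edi \cite{Sz} proved that $z(G)=O(|G|^{1/2})$, and Hamidoune and Z\'emor \cite{HZ} obtained the constant $\sqrt2+o(1)$. Nguyen, Szemer\'edi and Vu \cite{NSV}, and independently Deshouillers and Prakash \cite{DP}, determined $z(\BZ_p)$ for large primes. Balandraud \cite{Ba} then treated every prime.

\begin{theorem}[\cite{NSV,DP,Ba}]\label{thm:prime}
For $p$ prime, $z(\BZ_p)$ is the largest $n$ with $1+\dots+n<p$.
\end{theorem}

Recently Liu \cite{Liu} showed that $z(G)<(2|G|-2)^{1/2}$ for large $G$, and that this is exact when $G$ has a subgroup of order two with cyclic quotient. Han, Liu and Zhong \cite{HLZ} determined $z(G)$ for all large cyclic groups, and showed that these maximize $z$ among groups of the same order. In rank two the answer can be much smaller. Gao, Ruzsa and Thangadurai \cite{GRT} proved that $z(\BZ_p\oplus\BZ_p)=p-1+z(\BZ_p)$ for large primes, and Bhowmik and Schlage-Puchta \cite{BS} extended this to all primes $p>6000$.

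Our first result covers all large groups of rank at most two. Let $\lambda:G\to\BZ_N$ be a surjective homomorphism whose kernel $F$ has order $k$. The \emph{level} of $a\in G$ is the representative of $\lambda(a)$ in $\{0,\dots,N-1\}$. A zero-sum-free set is \emph{standard} for $\lambda$ if the levels of its elements add up to at most $N$. Put
$$\varphi_k(n)=\sum_{i=1}^n\lceil i/k\rceil,\qquad \nu(k,N)=\max\{n\ge0:\varphi_k(n)<N\}.$$
The $\nu(k,N)$ lowest elements of positive level, together with a largest zero-sum-free subset of $F$, form a standard set. Hence
\begin{equation}\label{eq:lower}
z(G)\ge\nu(k,N)+z(F).
\end{equation}

\begin{theorem}\label{thm:olson}
There is a constant $C$ such that the following holds for every group $G=\BZ_f\oplus\BZ_e$ with $f\mid e$ and $|G|\ge C$. Put $\nu=\nu(f,e)$.
\begin{itemize}
\item If $f\ge4$, then
$$z(G)=\nu+z(\BZ_f)+\varepsilon,\qquad \varepsilon\in\{0,1\}.$$
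Here $\varepsilon=1$ if and only if $\varphi_f(\nu+1)=e$, $f\nmid\nu+1$, and $\BZ_f$ has a zero-sum-free subset $A_0$ of maximum size with $\Sigma(A_0)\ne\BZ_f$.
\item If $f\le3$, then $z(G)$ is attained by a standard set for a homomorphism whose kernel has order at most $9$, or $f=1$ and it is attained by $\{-2,1,3,4,\dots,n\}$ for some $n$.
\end{itemize}
\end{theorem}

The cases $f\le2$ are covered by \cite{Liu,HLZ}. Since $\nu(f,f)=f-1$, the formula of \cite{GRT} needs no primality assumption.

\begin{corollary}
For every sufficiently large integer $f$, we have $z(\BZ_f\oplus\BZ_f)=f-1+z(\BZ_f)$.
\end{corollary}

We have not computed $C$. In higher rank we obtain only the estimate in Corollary \ref{cor:general} below.

\subsection{The structure of zero-sum-free sets}

The proof of Theorem \ref{thm:prime} in \cite{NSV} rests on the fact that a zero-sum-free subset of $\BZ_p$, after a dilation and a small deletion, consists of positive integers with sum less than $p$. Nguyen and Vu \cite{NV} showed that deleting $O(p^{6/13}\log^2p)$ elements suffices. We find the correct order of magnitude, and allow any group.

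\begin{theorem}\label{thm:free}
Let $A$ be a non-empty zero-sum-free subset of a finite abelian group $G$. There are a character $\chi$ and a set $A'\subset A$ such that
$$\sum_{a\in A\setminus A'}[\chi(a)]<1,\qquad |A'|=O\big((|G|/|A|)^{1/2}\big).$$
In particular, $|A'|=O(|G|^{1/3})$.
\end{theorem}

The bound is optimal already in $\BZ_p$, for every order of magnitude of $|A|$ between $p^{1/3}$ and $p^{1/2}$ (Section \ref{sec:examples}).

\begin{corollary}\label{cor:general}
If $G$ has exponent $e$, then $z(G)=\nu(|G|/e,e)+O(|G|^{1/3})$.
\end{corollary}

Indeed, the lower bound is \eqref{eq:lower}. For the upper bound, put $f=|G|/e$ and let $\chi$ have order $N$ and kernel of order $k$. Then $f\mid k$, so $k\varphi_k\ge f\varphi_f$ and $|A\setminus A'|\le\nu(k,N)\le\nu(f,e)$.

For large subsets of $\BZ_p$ no deletion is needed. Deshouillers \cite{D1} proved the next theorem for $|A|>cp^{1/2}$, with $c>1$ fixed, and with error terms $O(p^{3/4}\log p)$. He showed that they cannot be $o(p^{1/2})$, and conjectured that $p^{1/2}$ is the truth. In \cite{NSV} the conjecture is proved for $|A|\ge.99(2p)^{1/2}$; see also \cite{DP} for sets of nearly maximum size. We prove it in full.

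\begin{theorem}\label{thm:D1}
If $A\subset\BZ_p$ is zero-sum-free and $|A|\ge p^{1/2}$, then for some non-zero $b\in\BZ_p$,
$$\sum_{a\in bA,\ a<p/2}\|a\|\le p+O(p^{1/2}),\qquad \sum_{a\in bA,\ a>p/2}\|a\|=O(p^{1/2}).$$
\end{theorem}

\subsection{Incomplete sets}

For incomplete subsets of $\BZ_p$, Nguyen and Vu \cite{NV} proved the following with an exceptional set of size $O(p^{6/13}\log^2p)$.

\begin{theorem}\label{thm:inc}
Let $A$ be a non-empty incomplete subset of a finite abelian group $G\ne\{0\}$. There are a non-zero character $\chi$ and a set $A'\subset A$ such that
$$\sum_{a\in A\setminus A'}\|\chi(a)\|<1,\qquad |A'|=O\big((|G|/|A|)^{1/2}+\log^2|G|\big).$$
In particular, $|A'|=O(|G|^{1/3})$.
\end{theorem}

Deshouillers and Freiman \cite{DF} proved the next theorem for $|A|>cp^{1/2}$, with $c>\sqrt2$ fixed, and with error term $O(p^{3/4}\log p)$. The conjectured error term $O(p^{1/2})$, which is best possible by \cite{D2}, was obtained in \cite{NSV} for $|A|\ge1.99p^{1/2}$.

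\begin{theorem}\label{thm:D2}
If $A\subset\BZ_p$ is incomplete and $|A|\ge(2p)^{1/2}$, then for some non-zero $b\in\BZ_p$,
$$\sum_{a\in bA}\|a\|\le p+O(p^{1/2}).$$
\end{theorem}

In Section \ref{sec:examples} we show that the exponent $1/3$ in Theorem \ref{thm:inc} is optimal. We also show that neither $p^{1/2}$ in Theorem \ref{thm:D1} nor $(2p)^{1/2}$ in Theorem \ref{thm:D2} can be lowered by a constant factor.

\section{Main lemmas}

Several ideas in this section have earlier sources. Growing a set of subset sums greedily is the method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol}. Passing to a scale where an iterated sumset has small doubling comes from Szemer\'edi and Vu \cite{SV}, and the Fourier step is a rectification argument in the manner of Green and Ruzsa \cite{GR}. Counting classes modulo the largest element is taken from Lev \cite{Lev}. Building an interval from boundedly many dense pieces follows Conlon, Fox and Pham \cite{CFP}, who work in $\BZ$. Liu \cite{Liu} also obtains a progression of cosets from two almost invariant sets of subset sums, for sets with nearly the minimum number of sums.

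\subsection{Quoted results}

\begin{lemma}\label{lem:kneser}
Let $S_1,\dots,S_q$ be subsets of a finite abelian group $Q$. If each of them contains $0$, generates $Q$ and has at least $2|Q|/q$ elements, then $S_1+\dots+S_q=Q$.
\end{lemma}

This follows from Kneser's theorem (see \cite{TV}), which says that the sum has at least $|H|+\sum_i(|S_i+H|-|H|)$ elements, where $H$ is its stabilizer. If $H\neq Q$, each term $|S_i+H|-|H|$ is at least $|S_i|/2$, which is impossible.

\begin{lemma}[Erd\H os and Graham \cite{EG}]\label{lem:frob}
Let $E\subset\{1,\dots,L\}$ have greatest common divisor $1$. Every integer $x\ge2L^2/|E|$ is a sum of elements of $E$, with repetition allowed.
\end{lemma}

\begin{lemma}\label{lem:small}
Every finite abelian group satisfies $z(G)<(6|G|)^{1/2}$ and $z(G)\le|G|/3+1$.
\end{lemma}

To see this, let $\beta(t)$ be the minimum of $|S_A|$ over zero-sum-free $t$-sets in finite abelian groups, so that $\beta(z(G))<|G|$. It is known that $\beta(t)\ge t^2/6$ and $\beta(s+t)\ge\beta(s)+\beta(t)$ (see \cite{GH}), and that $\beta(1),\dots,\beta(6)$ equal $1,3,5,8,13,19$ (see \cite{EE,GLPS}). The last two facts give $\beta(t)\ge3t-4$.

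\subsection{Groups of rank one}

Let $\Gamma$ be a finitely generated abelian group of torsion-free rank one, with a non-zero homomorphism $\tau:\Gamma\to\BR$, called the \emph{height}. For a finite set $B\subset\Gamma$, let $\mu^+(B)$ and $\mu^-(B)$ be the sums of $|\tau(a)|$ over the elements of positive and of negative height, respectively. Put $\mu=\mu^++\mu^-$.

Let $\Gamma'$ be an infinite subgroup, with torsion subgroup of order $f'$ and with $\tau(\Gamma')=s\BZ$, $s>0$. Its \emph{density} is $\rho=\rho(\Gamma')=f'/s$. The following facts are immediate.
\begin{itemize}
\item If $a\in\Gamma'$ and $\tau(a)\neq0$, then $|\Gamma'/\gen a|=\rho|\tau(a)|\ge f'$.
\item A subgroup of index $d$ in $\Gamma'$ has density $\rho/d$.
\item If $\alpha\le\beta$ lie in $\tau(\Gamma')$, then $\rho(\beta-\alpha)+f'$ elements of $\Gamma'$ have height in $[\alpha,\beta]$. At most $\rho\ell$ elements have height in $(0,\ell]$.
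\end{itemize}
The \emph{width} of $B$ is
$$w(B)=\rho(\gen B)\max_{a\in B}|\tau(a)|,$$
with $w(B)=0$ if $\tau$ vanishes on $B$. It is an integer and does not change when $\tau$ is rescaled. If it is positive, then $|B|\le3w(B)$.

The next observation, used for integers in \cite{NSV}, follows from $S_{B\cup\{a\}}\supset S_B\cup(S_B+a)$.

\begin{lemma}\label{lem:extend}
Suppose that $S_B$ contains all elements with height in $[\alpha,\beta]$, and that $a\notin B$ has $|\tau(a)|\le\beta-\alpha$. Then $S_{B\cup\{a\}}$ contains all elements with height in $[\alpha+\min(\tau(a),0),\ \beta+\max(\tau(a),0)]$.
\end{lemma}

In the rest of this section, $kB$ denotes the $k$-fold sumset of $B$.

\begin{lemma}\label{lem:ball}
If $0\in B=-B\subset\Gamma$ and $w=w(B)>0$, then for all $k\ge1$,
$$|kB|\ge\min(kw/2,\ k^2|B|/54).$$
\end{lemma}

\begin{proof}
Let $a\in B$ have maximal height. The group $Q=\gen B/\gen a$ has order $w$, and the image $\bar B$ of $B$ in $Q$ has at least $|B|/3$ elements.

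Suppose that $j\bar B\ne Q$. Then the Cayley graph of $\bar B$ contains a shortest path $0=x_0,\dots,x_j$ of length $j$. The sets $x_{3i}+\bar B$ with $0\le3i<j$ are disjoint subsets of $j\bar B$. So in all cases $|j\bar B|\ge\min(w,j|B|/9)$.

In each class modulo $a$ that meets $jB$, adding $a$ to the highest element of $jB$ gives an element of $(j+1)B\setminus jB$. Hence $|(j+1)B|-|jB|\ge|j\bar B|$. For $k\ge2$, sum this over $\lfloor k/2\rfloor\le j<k$. The case $k=1$ is trivial.
\end{proof}

\subsection{Growth of subset sums}

For a non-empty set $S$ of size $s$ in an abelian group, let $\partial_S(x)=|(S+x)\setminus S|$. This function is even and subadditive. Since $\sum_x|S\cap(S+x)|=s^2$, at most $2s$ elements $x$ have $\partial_S(x)\le s/2$. Therefore
\begin{equation}\label{eq:periods}
\partial_S\le D\text{ on }B\ \text{ and }\ kD\le s/2\quad\Longrightarrow\quad|k(B\cup-B\cup\{0\})|\le2s.
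\end{equation}

\begin{lemma}\label{lem:grow}
If $S,B\subset\Gamma$ and $w(B)>0$, then
$$\max_{a\in B}\partial_S(a)\ge\tfrac1{42}\min\big(s,\ (s|B|)^{1/2},\ w(B)\big).$$
\end{lemma}

\begin{proof}
Call the maximum $D$. It is positive, because $B$ has an element of infinite order. We may assume $D\le s/2$. Take $k=\lfloor s/2D\rfloor\ge s/4D$ and compare \eqref{eq:periods} with Lemma \ref{lem:ball}. This gives $D\ge w(B)/16$ or $D^2\ge s|B|/1728$.
\end{proof}

In a finite group, slow growth lets us lift to rank one. For a character $\chi$ of a finite abelian group $H$, put
$$\Gamma_\chi=\{(x,\theta)\in H\times\BR:\ \chi(x)=\theta\bmod1\},\qquad\tau(x,\theta)=\theta.$$
The projection $\pi:\Gamma_\chi\to H$ has kernel $\{0\}\times\BZ$.

\begin{lemma}\label{lem:lift}
Let $B$ generate a finite abelian group $H$, and let $S\subset H$ have size $s$, where $0<s\le|H|/2$. Suppose that
$$D:=\max_{a\in B}\partial_S(a)\le10^{-5}\min\big(s,(s|B|)^{1/2}\big).$$
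Then there are a non-zero character $\chi$ of $H$ and a set $\tilde B\subset\Gamma_\chi$, mapped bijectively onto $B$ by $\pi$, such that $0<w(\tilde B)=O(D)$.
\end{lemma}

\begin{proof}
We may assume $0\in B=-B$. Since $B$ generates $H$, we have $D\ge1$. Put $\delta=10^{-3}$, and let $k$ be the largest power of two with $kD\le\delta s$. Then $k>\delta s/2D\ge50$ and $k^2|B|>2500s$, while $|kB|\le2s$ by \eqref{eq:periods}. So some power of two $j\le k/2$ satisfies $|2jB|\le4|jB|$. Take the largest such $j$. Then $|kB|\ge(k/2j)^2|2jB|$, whence
\begin{equation}\label{eq:jB}
|jB|\le8sj^2/k^2.
\end{equation}

Let $\hat S(\chi)=\sum_{x\in S}e^{2\pi i\chi(x)}$. For $y\in2jB$, Parseval's identity gives
$$\sum_\chi|\hat S(\chi)|^2|1-e^{2\pi i\chi(y)}|^2=2|H|\partial_S(y)\le2\delta s|H|,\qquad\sum_{\chi\ne0}|\hat S(\chi)|^2\ge s|H|/2.$$
As $|1-e^{2\pi i\theta}|\ge4\|\theta\|$, there is $\chi\ne0$ for which the mean of $\|\chi(y)\|^2$ over $2jB$ is at most $\delta/4$. Thus at most $|2jB|/10<|jB|/2$ elements $y\in2jB$ have $\|\chi(y)\|>1/20$.

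Given $x\in jB$, we can therefore find $x'\in jB$ such that neither $x'$ nor $x+x'$ is one of these elements. Hence $\|\chi(x)\|\le1/10$ on $jB$. Applying this to $a,2a,\dots,ja$ shows that $\|\chi(a)\|\le1/(10j)$ for all $a\in B$.

Let $\tilde B$ consist of the lifts with $|\tau|\le1/(10j)$. Its width $w$ is positive, since $\chi$ does not vanish on $B$. The map $\pi$ is injective on $j\tilde B$, so Lemma \ref{lem:ball} and \eqref{eq:jB} give
$$\min(jw/2,\ j^2|B|/54)\le8sj^2/k^2.$$
Since $k^2|B|>432s$, the minimum is the first term. So $w\le8s/k\le16D/\delta$.
\end{proof}

We will count greedy steps as follows. Fix $c>0$, and suppose that a number $s$ starts at $1$ and increases at each step by at least $c\min(s,(sn)^{1/2})$ while $s\le Z$. Then it exceeds $Z$ after
\begin{equation}\label{eq:steps}
O\big(\log n+(Z/n)^{1/2}\big)
\end{equation}
steps, for $n\ge2$. Indeed, $s$ grows geometrically until it reaches $n$, and afterwards $s^{1/2}$ gains $\Omega(n^{1/2})$ at each step.

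\subsection{Long intervals}

\begin{lemma}\label{lem:interval}
There is a constant $C_0$ with the following property. Let $B\subset\Gamma$ have $n\ge C_0$ elements, and let $w(B)\le W\le n^2/C_0$. Then there is $B^*\subset B$ with
$$|B^*|\ge3n/4,\qquad|B\setminus B^*|=O(W/n+\log^2n),$$
for which one of the following holds.
\begin{itemize}
\item The height vanishes on $B^*$.
\item There is $Y\subset B^*$ with $|Y|=O(W/n+\log n)$ and $0<\mu(Y)<\mu(B^*)$ such that, with $T=\mu(Y)/10$, the set $S_{B^*}$ contains every $x\in\gen{B^*}$ with
$$-\mu^-(B^*)+T\le\tau(x)\le\mu^+(B^*)-T.$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=800$, $k(w)=\lceil C_1(w/n+\log n)\rceil$ and $t(w)=200qk(w)$. Here $C_1$ is a large constant, and $C_0$ is large in terms of $C_1$.

Start from $B$. As long as the current set has width $w>0$ and deleting at most $t(w)$ elements can reduce the width to at most $w/2$, make such a deletion. There are $O(\log n)$ rounds. So the final set $B^*$ satisfies $|B\setminus B^*|=O(W/n+\log^2n)$ and $|B\setminus B^*|+t(W)\le n/4$.

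Suppose that $w=w(B^*)>0$. Write $k=k(w)$, $t=t(w)$ and $\Gamma^*=\gen{B^*}$, and rescale $\tau$ so that $\rho(\Gamma^*)=1$. Then $|\tau|\le w$ on $B^*$, and $n\le4w$. Any set obtained from $B^*$ by deleting at most $t$ elements has width greater than $w/2$, and hence generates $\Gamma^*$. Also, more than $t$ elements of $B^*$ have $|\tau|>w/2$. Let $Y$ consist of $t$ of them, so that $T\ge10qkw$.

\emph{Step 1: dense pieces.} Build disjoint $k$-element sets $X_1,\dots,X_{2q}\subset B^*$ one element at a time. At each step, add to $X_i$ an unused element that maximizes $\partial_{\Sigma(X_i)}$. By Lemma \ref{lem:grow}, the size $s$ of $\Sigma(X_i)$ increases by at least $\min(s,(sn)^{1/2},w)/84$. By \eqref{eq:steps}, it exceeds $16w^2/n\ge4w$ within $k/2$ steps, and then it gains at least $w/84$ per step. So in the end $|\Sigma(X_i)|\ge kw/200$.

The heights in $\Sigma(X_i)$ lie in an interval of length at most $kw$, so $|\Sigma(X_i)|\le(k+1)w<2^k$. This forces $\gen{X_i}=\Gamma^*$. Otherwise, at every step some unused element outside $\gen{X_i}$ would double $\Sigma(X_i)$, and the greedy choice would do so too.

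\emph{Step 2: all residue classes.} Let $a\in B^*$ have non-zero height. A class modulo $a$ contains at most $2kw/|\tau(a)|$ elements of $\Sigma(X_i)$. So $\Sigma(X_i)$ meets at least $|\tau(a)|/400$ of the $|\tau(a)|$ classes of $\Gamma^*$. Put $X=X_1\cup\dots\cup X_q$ and $X'=X_{q+1}\cup\dots\cup X_{2q}$. By Lemma \ref{lem:kneser}, each of $\Sigma(X)$ and $\Sigma(X')$ meets every class modulo $a$.

\emph{Step 3: the interval.} Split $B^*\setminus(X\cup X')$ into sets $Z,Z'$, each containing at least $99qk$ elements of $Y$. If $S$ meets every class modulo $a$, then $\partial_S(a)\ge|\tau(a)|$. Hence $|\Sigma(X\cup Z)|\ge\mu(Z)$.

The set $\Sigma(X\cup Z)$ lies in
$$I=\{y\in\Gamma^*:-\mu^-(X\cup Z)\le\tau(y)\le\mu^+(X\cup Z)\},$$
which has at most $\mu(X\cup Z)+w$ elements. So it misses at most $2qkw$ elements of $I$. The same holds for $\Sigma(X'\cup Z')$ and the corresponding set $I'$.

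For $x$ as in the statement, the number of $y\in I$ with $x-y\in I'$ is at least $\min(T,\mu(Z),\mu(Z'))\ge10qkw$. So at least two elements $y\in\Sigma(X\cup Z)$ have $x-y\in\Sigma(X'\cup Z')$. These give two different subsets of $B^*$ with sum $x$, and one of them is non-empty.
\end{proof}

The last lemma controls elements of the wrong sign.

\begin{lemma}\label{lem:sign}
Let $\rho(\Gamma)=1$, and let $C_0$ be as above, with $C_0\ge8$. Suppose that $P$ consists of $k\ge C_0$ elements with heights in $(0,L]$, where $L\le k^2/C_0$, and that $Q$ consists of elements with heights in $[-k^2/C_0,0)$. If $P\cup Q$ is zero-sum-free, then $\mu(Q)<\mu(P)$, and $Q$ has $O(L/k+\log k)$ elements of height less than $-L$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:interval} to $P$ with $W=L$, obtaining $P^*$ and $T$. Then $T\le\mu(P^*)/10$ and $T/L=O(L/k+\log k)$. Let $d$ be the index of $\gen{P^*}$ in $\Gamma$. The $i$-th lowest element of $P^*$ has height at least $di$. Therefore $d\le2L/k$ and $\mu(P^*)\ge dk^2/4$.

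Among any $d$ elements of $\Gamma$, some non-empty subset has its sum in $\gen{P^*}$. So $Q$ splits into blocks of at most $d$ elements with sums in $\gen{P^*}$, and a remainder of fewer than $d$ elements. Each block, and the remainder, has $\mu\le dk^2/C_0\le\mu(P^*)/2$.

If the blocks together had $\mu\ge T$, some union of blocks would have $\mu$ between $T$ and $\mu(P^*)-T$. Its sum would then lie in $-S_{P^*}$, a contradiction. So the blocks together have $\mu<T$, and both conclusions follow.
\end{proof}

\section{Proof of Theorems \ref{thm:free} and \ref{thm:inc}}

Let $A$ be incomplete; this includes the zero-sum-free case. Put
$$g=|G|,\qquad n=|A|,\qquad m=(g/n)^{1/2}+\log^2g.$$
If $A$ is zero-sum-free, then $m=O((g/n)^{1/2})$ by Lemma \ref{lem:small}. So in both theorems we may delete $O(m)$ elements. We may assume that $n/m$ exceeds a large constant, since otherwise we take $A'=A$. In particular, $n$ and $n^3/g$ are large.

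Call $A$ \emph{degenerate} if it is not zero-sum-free and some proper subgroup contains all but $O(m)$ of its elements. In that case Theorem \ref{thm:free} does not apply, and Theorem \ref{thm:inc} holds with any non-zero character vanishing on the subgroup. Note that $A$ is degenerate if some subgroup $H\subset S_A$ contains all but $O(m)$ of its elements.

\emph{Step 1: lifting.} For a subgroup $H$, put $t(H)=\lceil C_2((|H|/n)^{1/2}+\log n)\rceil$, where $C_2$ is a large constant. Start with $H=G$. As long as a proper subgroup of $H$ contains all but at most $t(H)$ elements of $A\cap H$, replace $H$ by it. In the end $|A\setminus H|=O(m)$, and $A\cap H$ generates $H$ even after any $t(H)$ of its elements are deleted.

Set aside one element $a_0\in A\cap H$. Build $X\subset A\cap H$ greedily, always adding an unused element that maximizes $\partial_{\Sigma(X)}$, until $|\Sigma(X)|>|H|/2$. Then build a disjoint set $X'$ in the same way.

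Suppose that the bound on $D$ in Lemma \ref{lem:lift} fails at every step, with $S$ the current set of sums and $B$ the set of unused elements. By \eqref{eq:steps}, both sets are then completed using fewer than $t(H)$ elements in all. So $H=a_0+\Sigma(X)+\Sigma(X')\subset S_A$, and $A$ is degenerate.

Otherwise Lemma \ref{lem:lift} applies at some step, before $t(H)$ elements have been used. It gives a non-zero character $\chi$ of $H$ and a lift $\tilde B\subset\Gamma_\chi$ of all but $O(m)$ elements of $A$, with
$$0<w(\tilde B)\le W=O\big((gn)^{1/2}\big).$$
Here $W/n=O(m)$ and $W/n^2$ is small. Apply Lemma \ref{lem:interval} to $\tilde B$, obtaining $B^*$.

The torsion subgroup of $\gen{\tilde B}$ has order at most $W$. If the height vanishes on $B^*$, then $B^*$ is not zero-sum-free, by Lemma \ref{lem:small}, and $\pi(B^*)\subset\ker\chi$. So $A$ is degenerate. We may therefore assume the second alternative of Lemma \ref{lem:interval}.

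\emph{Step 2: the character.} Put $\Gamma^*=\gen{B^*}$, and rescale $\tau$ so that $\rho(\Gamma^*)=1$. Then $|\tau|\le W$ on $B^*$. Let $H^*=\pi(\Gamma^*)$ and $h=|H^*|$. The kernel of $\pi$ on $\Gamma^*$ is generated by an element $\omega$ of positive height, and $\tau(\omega)=|\Gamma^*/\gen\omega|=h$. Thus $\tau/h$ induces a character of $H^*$. Extend it to a character $\chi^*$ of $G$.

If $\mu(B^*)-2T\ge h$, then $S_{B^*}$ meets every class of $\Gamma^*$ modulo $\omega$. So $H^*\subset S_A$, and $A$ is degenerate. Otherwise $B_1=B^*\setminus Y$ satisfies
$$0<\mu(B_1)=\mu(B^*)-10T<h.$$
Hence $\chi^*\neq0$ and $\sum_{a\in\pi(B_1)}\|\chi^*(a)\|<1$. Since $|B_1|=n-O(m)$, this proves Theorem \ref{thm:inc}.

\emph{Step 3: signs.} Now let $A$ be zero-sum-free, and put $L=8g/n$. Fewer than $n/8$ elements of $B_1$ have $|\tau|>L$, and at most $(6W)^{1/2}\le n/8$ have height zero. After changing the signs of $\tau$ and $\chi^*$ if necessary, the set $P$ of elements of $B_1$ with height in $(0,L]$ has at least $n/4$ elements.

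It follows that the torsion subgroup of $\Gamma^*$ has order at most $L$. So only $O(L^{1/2})=O(m)$ elements of $B_1$ have height zero. By Lemma \ref{lem:sign}, only $O(L/n+\log n)=O(m)$ have height less than $-L$.

Let $Q$ be the set of elements of $B_1$ with height in $[-L,0)$. If $|Q|\ge C_0L^{1/2}$, then Lemma \ref{lem:sign} applies both to $(P,Q)$ and to $(-Q,-P)$. This gives $\mu(Q)<\mu(P)<\mu(Q)$, which is absurd. So $|Q|=O(m)$.

Thus all but $O(m)$ elements of $B_1$ have positive height. The corresponding values $[\chi^*(a)]$ add up to at most $\mu(B_1)/h<1$. This proves Theorem \ref{thm:free}. \qed

\section{Proof of Theorem \ref{thm:olson}}

Let $g=|G|=fe$ be large, and put $n=z(G)$. If $r$ is the remainder of $x$ modulo $k$, then $2k\varphi_k(x)=x^2+kx+r(k-r)$. Consequently,
\begin{equation}\label{eq:phi}
x^2+kx\le2k\varphi_k(x)\le(x+k/2)^2,\qquad n\ge\nu(f,e)\ge(2g)^{1/2}-f/2-1.
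\end{equation}
Since $f\le g^{1/2}$, we have $n\ge.9g^{1/2}$.

\subsection{Reduction to standard sets}

\begin{lemma}\label{lem:standard}
There is a surjection $\lambda:G\to\BZ_N$, with kernel of order $k\le N$, such that either some standard set for $\lambda$ has $n$ elements, or $k=1$ and $\{-2,1,3,4,\dots,n\}$ is zero-sum-free.
\end{lemma}

\begin{proof}
Let $A$ be a zero-sum-free set of size $n$. Theorem \ref{thm:free} gives a surjection $\lambda:G\to\BZ_N$ and a set $A''\subset A$ of $n-O(g^{1/4})$ elements whose levels are positive and have sum less than $N$. Let $F$ be the kernel, $k=|F|$, and $\nu=\nu(k,N)$. Then $|A''|\le\nu\le n$.

Suppose that $k>N$. Then $N<g^{1/2}\le e$, so $k\ge2f$. By \eqref{eq:phi},
$$N>\nu\ge(2g)^{1/2}-f/2-O(g^{1/4})\ge.9g^{1/2}.$$
This gives $f\le k/2\le.56g^{1/2}$, and then the same inequality gives $N>g^{1/2}$, a contradiction. So $k\le N$, and in particular $\nu+1\ge k$.

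\emph{Step 1: the low levels are almost full.} We work in
$$\Gamma=\{(x,j)\in G\times\BZ:\ \lambda(x)=j\bmod N\},\qquad\tau(x,j)=j.$$
This group has $k$ elements of each integer height. Since $G$ has rank at most two, an equation $2y=x$ has at most four solutions in $\Gamma$. Put $\omega=(0,N)$. Lift $A$ to heights in $(-N/2,N/2]$, and split the lift into the sets $P,A_0,Q$ of elements of positive, zero and negative height. No non-empty subset of the lift has sum $0$ or $\omega$.

Put $M=\lfloor(\nu+1)/k\rfloor+1\ge2$. Then $kM=\Theta(g^{1/2})$ and $N=\Theta(Mg^{1/2})$. Also
$$M(\nu+1)-kM(M-1)/2=\varphi_k(\nu+1)\ge N.$$
So every finite set $V$ of elements of positive height satisfies
\begin{equation}\label{eq:dual}
\begin{split}
\sum_{\substack{x\notin V\\0<\tau(x)<M}}(M-\tau(x))+\sum_{\substack{a\in V\\\tau(a)>M}}(\tau(a)-M)&=\mu(V)-M|V|+kM(M-1)/2\\
&\le\mu(V)-N+M(\nu+1-|V|).
\end{split}
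\end{equation}

Let $u=\lfloor M/2\rfloor$, and let $U$ be the set of elements with height in $[1,u]$. Thus $|U|=\Theta(g^{1/2})$. Apply \eqref{eq:dual} to $A''$, lifted by its levels. The right side is $O(Mg^{1/4})$. Hence $A''$ misses $O(g^{1/4})$ elements of $U$, its heights are all $o(N)$, and $\mu(A'')=(1-o(1))N$. In particular $A''\subset P$. Put
$$h=|U\setminus P|=O(g^{1/4}),\qquad\ell_0=2+\lfloor(2h+4)/k\rfloor.$$

\emph{Step 2: $S_P$ contains every element with height in $[\ell_0,\mu(P)-\ell_0]$.} Let $V\subset U$. An element of height $\ell\in[2,u+1]$ has $k(\ell-1)$ ordered representations as a sum of two elements of $U$. So it is a sum of two distinct elements of $V$ provided that
\begin{equation}\label{eq:pair}
k(\ell-1)>2|U\setminus V|+4.
\end{equation}

We claim that if $|U\setminus V|\le g^{1/3}$, then $S_V$ contains all elements with height in $[u+1,Mg^{1/3}]$. At least $|U|/4$ elements of $U$ have height in $[u/4,(u+1)/2]$. Subtract distinct elements of $V$ of this kind from the target until its height $\ell$ is at most $u+1$. This uses $O(g^{1/3})$ elements and leaves $k(\ell-1)\ge|U|/2$. So \eqref{eq:pair} holds for the unused part of $V$, which proves the claim.

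Taking $V=P\cap U$ in \eqref{eq:pair} and in the claim, we cover the heights in $[\ell_0,Mg^{1/3}]$. Passing to complements in $P$ covers the heights in $[\mu(P)-Mg^{1/3},\mu(P)-\ell_0]$.

For the remaining heights, apply Lemma \ref{lem:interval} to $P\cap U$ with $W=|U|$. We get $T=O(M\log g)$ and a set $B^*$ that misses $O(g^{1/4})$ elements of $U$. By the claim, $\gen{B^*}$ contains all elements of heights $u+1$ and $u+2$, so it equals $\Gamma$. Moreover, $\mu(B^*)\ge|B^*|^2/2k=\Omega(N)$. Lemma \ref{lem:extend} therefore lets us add the rest of $A''$, after which the interval has length at least $(1-o(1))N$. It then lets us add the rest of $P$. This covers the heights in $[T,\mu(P)-T]$ and completes Step 2.

Put $r=\mu(P)-N$. Since $\omega\notin S_P$, we have $r<\ell_0$. We also have $\mu(Q)<\ell_0$. Otherwise some $Q'\subset Q$ would satisfy $\ell_0\le\mu(Q')<\ell_0+N/2$, and $-\sigma(Q')$ would lie in $S_P$.

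\emph{Step 3: $h$ is bounded.} Assume from now on that no standard set for $\lambda$ has $n$ elements. By the construction behind \eqref{eq:lower}, $n\ge\nu+1+z(F)$. The sets $P$ and $-Q$ are disjoint, so $V=P\cup(-Q)$ has $n-|A_0|\ge\nu+1$ elements. By \eqref{eq:dual},
\begin{equation}\label{eq:key}
\tfrac M2|U\setminus V|+M(|V|-\nu-1)\le r+\mu(Q)\le2(\ell_0-1).
\end{equation}
Since $kM\to\infty$, this gives $|U\setminus V|=o(h)+O(1)$. Furthermore,
$$h\le|U\setminus V|+|Q|,\qquad|Q|\le\mu(Q)\le1+\frac{2h+4}k,\qquad|Q|^2\le2k\mu(Q).$$
Using the first bound on $|Q|$ when $k\ge3$, and the second when $k\le2$, we get $h=O(1)$. So $\ell_0=O(1)$, and \eqref{eq:key} gives $|A_0|\ge z(F)-O(1)$.

\emph{Step 4: conclusion.} Fix a sufficiently large constant $C_3$.

{\bf Case 1.} $k\ge C_3$. The group $F$ contains a cyclic subgroup of order at least $k^{1/2}$, so $z(F)$ is large. Hence $|A_0|>h$ and $\ell_0=2$. For every $x$ of height one, the set $x+A_0$ therefore meets $P$, and so does $x-A_0$.

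If $Q\neq\emptyset$, then $Q=\{y\}$ with $\tau(y)=-1$. Then $-y-a\in P$ for some $a\in A_0$, which gives a zero sum. If $r=1$, then $x=\sigma(P)-\omega+a$ lies in $P$ for some $a\in A_0$, and $(P\setminus\{x\})\cup\{a\}$ has sum $\omega$. So $Q=\emptyset$ and $r\le0$. Thus $A$ is standard, contrary to our assumption.

{\bf Case 2.} $k<C_3$. Now $M\to\infty$, so \eqref{eq:key} forces $U\subset V$ and $|V|=\nu+1$. Hence $|A_0|=z(F)$.

Suppose that $Q=\emptyset$. Since $A$ is not standard, $r\ge1$. Then $\sigma(P)-\omega\in U\subset P$, and removing this element from $P$ leaves the sum $\omega$. So $Q\ne\emptyset$.

For $y\in A_0\cup\{0\}$, the element $-\sigma(Q)-y$ lies in $U$ but not in $P$. Hence it lies in $-Q$. As its height is $\mu(Q)$, this forces $|Q|=1$ and $y=0$. So $A_0=\emptyset$, which means that $k=1$.

We may now identify $\Gamma$ with $\BZ$ and write $Q=\{-q\}$. The set $P$ contains every integer of $[1,u]$ except $q$. We have $q\le2$, as otherwise $1+(q-1)-q=0$. We also have $r<0$. Indeed, if $r=0$, if $r=q$, or if $0<r\neq q$, then $P$, $P\cup Q$ or $P\setminus\{r\}$, respectively, has sum $N$. Therefore
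$$n(n+1)/2\le\mu(V)=N+r+q\le N+1.$$
The non-empty subset sums of $\{-2,1,3,4,\dots,n\}$ are then non-zero integers in $[-2,N-1]$, so this set is zero-sum-free.
\end{proof}

\subsection{The best kernel}

Take $\lambda$ from Lemma \ref{lem:standard}, with kernel $F$ of order $k$. Then $f\mid k$ and $k\le g^{1/2}$. There is also a surjection $G\to\BZ_e$ with kernel $\BZ_f$, which has a standard set of size $\nu(f,e)+z(\BZ_f)$. We show that no standard set for $\lambda$ is larger, provided that $k\ge2f$ and either $f\ge4$ or $k\ge10$.

By \eqref{eq:phi}, a standard set for $\lambda$ has at most
$$(2g+k^2/4)^{1/2}-k/2+z(F)$$
elements. So its size exceeds $\nu(f,e)+z(\BZ_f)$ by at most
$$\Delta=1+\frac{k^2}{8(2g)^{1/2}}+z(F)-z(\BZ_f)-\frac{k-f}2,$$
and it suffices to show that $\Delta<1$.

If $k\ge400$, then $\Delta\le1+k/11+(6k)^{1/2}-k/4<0$. If $k<400$, the second term of $\Delta$ is $o(1)$. It is then enough to check the following strict inequality between multiples of $1/2$:
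$$z(F)<z(\BZ_f)+(k-f)/2.$$
We use Lemma \ref{lem:small}.
\begin{itemize}
\item If $f\ge22$, then $z(\BZ_f)\ge6$, while $z(F)<(6k)^{1/2}\le k/4+6$.
\item If $4\le f\le21$, then $z(F)\le k/3+1\le(k-f)/2+f/6+1$, while $z(\BZ_f)>f/6+1$. The last bound is shown by $\{1,3,4\}$ when $f=6$, and by a set $\{1,\dots,t\}$ otherwise.
\item If $f\le3$ and $k\ge10$, then $z(F)\le k/3+1<(k-1)/2\le z(\BZ_f)+(k-f)/2$.
\end{itemize}
This proves the second part of Theorem \ref{thm:olson}. For $f\ge4$, it shows that $z(G)$ is attained by a standard set with $N=e$.

\subsection{The exact value}

Let $\lambda:G\to\BZ_e$ be surjective with kernel $F$, and put $\nu=\nu(f,e)$. Choose $y$ with $\lambda(y)=1$. It has order $e$, so $G=F\oplus\gen y$ and $F\cong\BZ_f$.

Consider a standard set $A_0\cup P$, with $A_0\subset F$ and $P\cap F=\emptyset$. We have $|A_0|\le z(F)$ and $\varphi_f(|P|)\le e$. So it has more than $\nu+z(F)$ elements only if all of the following hold:
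\begin{itemize}
\item $|A_0|=z(F)$;
\item $|P|=\nu+1$ and $\varphi_f(\nu+1)=e$;
\item $P$ consists of the full levels $1,\dots,J$ and $r$ elements of level $J+1$, where $\nu+1=Jf+r$ and $0\le r<f$.
\end{itemize}
For such $P$ we have $\sigma(P)\in F$, and no non-empty proper subset of $P$ has its sum in $F$. Thus, for zero-sum-free $A_0\subset F$, the set $A_0\cup P$ is zero-sum-free exactly when $-\sigma(P)\notin\Sigma(A_0)$.

If $r>0$, the sums of $r$ distinct elements of $\BZ_f$ take every value. So $\sigma(P)$ can be any element of $F$, and a suitable $P$ exists exactly when $\Sigma(A_0)\ne F$.

If $r=0$, then $x=\sigma(P)=ey+J\sigma(F)=J\sigma(F)$ satisfies $x=-x$. If $-x\notin\Sigma(A_0)$, then $x\notin A_0$ and $A_0\cup\{x\}$ is zero-sum-free. This contradicts $|A_0|=z(F)$, and completes the proof of Theorem \ref{thm:olson}. \qed

\section{Proof of Theorems \ref{thm:D1} and \ref{thm:D2}}

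Let $p$ be large, and let $A$ be as in either theorem. In both cases $A$ is incomplete and $|A|\ge p^{1/2}$. We represent residues by integers in $(-p/2,p/2)$, and use the notation of Section 2 with $\Gamma=\BZ$. In this section $bA$ denotes a dilate.

A set of $j$ integers has $\mu\ge(j^2-1)/4$, and a zero-sum-free one has $\mu\ge j^2/2$. So if $B$ is obtained from a dilate of $A$ by deleting $u$ elements, then
\begin{equation}\label{eq:mass}
\mu(B)\ge p/2-(u+1)p^{1/2}.
\end{equation}

Call a set $B$ of integers \emph{$T$-full} if $S_B$ contains every integer in $[-\mu^-(B)+T,\ \mu^+(B)-T]$. It suffices to find a dilate $bA$ that is $T$-full with $T=O(p^{1/2})$. Indeed, incompleteness then gives $\mu(bA)<p+2T$. If $A$ is zero-sum-free, we also get $\min(\mu^+(bA),\mu^-(bA))<T$, and we replace $b$ by $-b$ if necessary.

\emph{Step 1: a dense part.} By Theorem \ref{thm:inc}, after a dilation all but $O(p^{1/4})$ elements of $A$ have total norm less than $p$. Apply Lemma \ref{lem:interval} to the elements of norm at most $L=100p^{1/2}$. We obtain $B^*\subset A$ with $|A\setminus B^*|\le.02p^{1/2}$. It generates some subgroup $d\BZ$, and after dilating by $d^{-1}$ we may assume that $d=1$. Then $B^*\subset[-L,L]$ is $T$-full with $T=O(p^{1/2}\log p)$. By \eqref{eq:mass}, $\mu(B^*)\ge.47p$.

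\emph{Step 2: removing the logarithm.} Let $R$ be the set of non-zero absolute values of elements of $B^*$. Then $|R|\ge.48p^{1/2}$, so $R$ has at least $.11p$ two-element subsets. Let $E$ be the set of integers that are the sum of at least $10^{-4}p^{1/2}$ of these subsets. Subsets with equal sums are disjoint.

The integers outside $E$ account for at most $.02p$ of the subsets, and each integer accounts for at most $L$. So $|E|=\Omega(p^{1/2})$. Also $E\subset[10^{-4}p^{1/2},2L]$, and hence $\gamma=\gcd E=O(1)$. Put
$$T_0=\gamma L+8L^2/|E|=O(p^{1/2}).$$

The numbers $\mu(B')$ with $B'\subset B^*$ form a translate of $\Sigma(B^*)$, so they meet every class modulo $\gamma$. A smallest $B'$ representing a given class has fewer than $\gamma$ elements. Let $x$ be an integer in $[T_0,T]$, and take such a $B'$ with $\mu(B')\equiv x\pmod\gamma$. By Lemma \ref{lem:frob}, the positive number $x-\mu(B')$ is a sum of elements of $E$, necessarily $O(\log p)$ of them. We can represent these by disjoint pairs that avoid the absolute values in $B'$, and we can do so in more than one way.

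Thus $x=\mu(B'')$ for at least two sets $B''\subset B^*$. The symmetric differences of $B''$ with the negative part and with the positive part of $B^*$ have sums $-\mu^-(B^*)+x$ and $\mu^+(B^*)-x$, respectively. In each case, one of the two choices of $B''$ gives a non-empty set. Hence $B^*$ is $T_0$-full.

\emph{Step 3: the remaining elements.} By Lemma \ref{lem:extend}, the set $A_1=\{a\in A:|a|\le.4p\}$ is $T_0$-full. Its interval has length $\ell=\mu(A_1)-2T_0\ge.46p$. Put $X=A\setminus A_1$ and $u=|X|$. If $u=0$ we are done. If some $x\in X$ has $|x|\le\ell$, adding it makes the interval longer than $p/2$. We can then add all other elements, so $A$ is $T_0$-full.

Suppose therefore that $u\geq1$ and $\ell<|x|<p/2$ for all $x\in X$. We dilate by $2$. Since $\mu(A_1)-\mu(B^*)\le.04p$, every element of $A_1$ has norm at most $.04p$, and is simply doubled. The elements of $X$ become odd integers $y$ with
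$$|y|<\Delta:=p-2\ell\le.08p.$$
By \eqref{eq:mass}, $\Delta=O(up^{1/2})$. Let $y_0$ be one of these odd integers with least absolute value.

The sums of $2A_1$ contain all even integers in an interval of length $2\ell$. Using $y_0$, we get all integers in this interval except those within $|y_0|$ of its ends. Lemma \ref{lem:extend} lets us add the other odd elements. So $2A$ is $(2T_0+2|y_0|)$-full, and its sums contain all integers in an interval of length at least $2\ell+(u-3)|y_0|$.

Incompleteness gives $(u-3)|y_0|<\Delta$. Together with $|y_0|<\Delta$, this yields $|y_0|<4\Delta/u=O(p^{1/2})$, as required. \qed

\section{Sharpness}\label{sec:examples}

In this section $p$ is a large prime, $C$ is a large constant, and $[a,b]$ denotes a set of consecutive integers. We use the following remark.

\begin{lemma}\label{lem:dilate}
Let $I$ consist of $n\ge200$ consecutive integers. If $\sum_{a\in I'}\|ba\|\le2p$ for some $I'\subset I$ with $|I'|\ge.9n$, then $\|b\|\le100p/n^2$.
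\end{lemma}

\begin{proof}
All but at most $n/5$ elements of $I$ have $\|ba\|\le20p/n$. Every positive integer $j\le n/2$ is a difference of two such elements, so $\|jb\|\le40p/n\le p/5$. This forces $\|b\|\le40p/(n\lfloor n/2\rfloor)$.
\end{proof}

\subsection{The bound in Theorem \ref{thm:free}}

Let $Cp^{1/3}\le n\le p^{1/2}/2$, $L=\lfloor p/4n\rfloor$ and $k=\lfloor L^{1/2}\rfloor\le n/10$. The set
$$A=[-k,-1]\cup[L+1,L+n]$$
is zero-sum-free, since the negative part has norm sum at most $L$ and the positive part has sum at most $p/2$.

Suppose that, after at most $k-2$ deletions, the least positive residues of $bA$ have sum less than $p$. By Lemma \ref{lem:dilate}, $\|b\|(L+n)<p/2$. So one of the two parts of $A$ is sent entirely to residues greater than $p/2$. At least two of its elements remain, a contradiction. Hence $\Omega((p/|A|)^{1/2})$ deletions are needed.

\subsection{The exponent in Theorem \ref{thm:inc}}

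Let $n=\lceil Cp^{1/3}\rceil$. Choose $L$ between $p/2n$ and $3p/2n$ so that $A=[L+1,L+n]$ has integer sum $p+E$, with $L^2/8n\le E\le L^2/4n$.

A subset sum that is at most $E$ has at most $L/4n$ terms, so its remainder modulo $L$ is at most $L/4$. Choose $x\in[1,L]$ such that both $x$ and $E-x$ have larger remainders. Then neither $x$ nor $p+x=\sigma(A)-(E-x)$ is a subset sum, so $A$ is incomplete.

Suppose that $t\le n/10$ deletions bring the norm sum of $bA$ below $p$. By Lemma \ref{lem:dilate}, $\|b\|(L+n)<p/2$, so dilation by $b$ does not decrease any norm in $A$. Hence $t(L+n)>E$, which gives $t=\Omega(p^{1/3})$.

\subsection{The thresholds in Theorems \ref{thm:D1} and \ref{thm:D2}}

Fix $\alpha$ with $1/3<\alpha<1/2$. Let $A_1$ be $[1,k]$ or $[-k,k]\setminus\{0\}$, with norm sum $s=(\alpha+o(1))p$. Put $x=p-s-3$ and $A=A_1\cup\{x,x+1\}$.

Modulo $p$, the set $\Sigma(A)$ is a translate of $[0,s]+\{0,x,x+1,p-2s-5\}\subset[0,p-2]$. So $A$ is incomplete, and for the first choice of $A_1$ it is zero-sum-free.

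If $bA$ has norm sum at most $2p$, then $\|b\|=O(1)$ by Lemma \ref{lem:dilate}. The norm sum is then $(2-2\alpha+o(1))p$ if $\|b\|=2$, and at least $(3\alpha-o(1))p$ otherwise. In either case it exceeds $p$ by a positive proportion of $p$. As $\alpha\to1/2$, the ratio $|A|/p^{1/2}$ tends to $1$ for the first choice of $A_1$, and to $\sqrt2$ for the second.

\end{document}
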